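# Invariant integrals and fixed points in cones: a short proof of Schiavo's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schiavo characterized the fixed-point property for cones of a topological group by the existence of invariant integrals. For locally compact groups he showed that this property can be tested on any of five classical function spaces, and that it is equivalent to the translate property on any of them. We give a short, self-contained proof of all these equivalences. The main point is that uniqueness of Haar measure makes the continuity theory of the original proof unnecessary. We also obtain a stronger statement: every translation-invariant space between $C_0(G)$ and $L^\infty(G)$ can be used.

## 1. Introduction

### Definitions

All functions and vector spaces are real. A topological group $G$ acts on functions by $(gf)(x)=f(g^{-1}x)$, and "invariant" refers to this action. Let $C_b$ be the space of bounded continuous functions on $G$. Let $\mathrm{RUC}$ consist of those $f\in C_b$ for which $g\mapsto gf$ is continuous in the supremum norm. Define $\mathrm{LUC}$ likewise using right translations, and put $\mathrm{UC}=\mathrm{RUC}\cap\mathrm{LUC}$.

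If $G$ is locally compact (and Hausdorff), we fix a left Haar measure and also use the spaces $C_c$, $C_0$, $L^2$ and $L^\infty$ on $G$. As usual, $L^\infty$ is taken modulo locally null sets. For $\sigma$-compact groups these are just the null sets.

Let $E$ be an invariant vector space of functions or function classes, and let $0\le f\in E$. Define the invariant subspace
$$E_f=\{h\in E:\ |h|\le g_1f+\dots+g_nf\ \text{ for some } n \text{ and } g_1,\dots,g_n\in G\}.$$
The $g_i$ need not be distinct. An *integral* on $E_f$ is a positive invariant linear functional $I$ with $I(f)=1$. We consider two properties of $G$.

* **I$(E)$, the integral property.** For every nonzero $f\ge0$ in $E$, there is an integral on $E_f$.
* **T$(E)$, the translate property.** For every nonzero $f\ge 0$ in $E$ and all finite families $t_i\in\mathbb R$, $g_i\in G$,
$$\sum t_i\,g_if\ge0\quad\Longrightarrow\quad\sum t_i\ge0 .$$

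Both properties pass from $E$ to its invariant subspaces. Applying an integral to the inequality shows that I$(E)$ implies T$(E)$.

Now let $G$ act by continuous linear operators on a Hausdorff locally convex space $X$, with topological dual $X'$. Suppose that $G$ preserves a weakly complete convex cone $C$ which is proper, meaning $C\cap(-C)=\{0\}$. Consider two conditions.

* **(C1)** For some nonzero $x_0\in C$, the map $g\mapsto gx_0$ is bounded and right uniformly continuous. The latter means that $ugx_0-gx_0\to0$ as $u\to e$, uniformly in $g$.
* **(C2)** There is $d\in X'$ such that every $\lambda\in X'$ satisfies $|\lambda|\le g_1d+\dots+g_nd$ on $C$, for some $g_1,\dots,g_n\in G$.

The group has the **fixed-point property for cones (FPC)** if every such action satisfying (C1) and (C2) fixes a nonzero point of $C$.

> **Theorem.**
>
> **(A)** For every topological group, FPC is equivalent to I$(\mathrm{RUC})$.
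>
> **(B)** Let $G$ be locally compact, and let $E$ be any invariant subspace with $C_0\subseteq E\subseteq L^\infty$. Then FPC, I$(E)$ and T$(E)$ are equivalent.

### Previous results

Monod introduced FPC for discrete groups and proved that it is equivalent to I$(\ell^\infty)$ and to T$(\ell^\infty)$ [M1, Theorem 7]. This answered a question of Greenleaf [G, p. 18]. The proof uses Moore's Ramsey-theoretic criterion for amenability [Mo].

Schiavo proved (A) [S, Theorem 3]. He also proved (B) for the five spaces
$$E=L^\infty,\quad C_b,\quad \mathrm{LUC},\quad \mathrm{RUC},\quad \mathrm{UC}$$
[S, Theorems 4, 6, 7 and 8]. To my knowledge, his is the only previous proof for non-discrete groups.

Almost all of the work in that proof goes into (B). Unlike a mean, an integral need not be continuous in the supremum norm. Schiavo therefore introduces two families of dominating norms, spaces of functions dominated through measures, and an auxiliary "measurably invariant" integral property. He proves continuity and approximate-identity results for these norms and uses Bochner integration. He also invokes Cohen–Hewitt factorization and two characterizations of amenability from [L].

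### What is new

Our proof of (B) uses none of those tools and quotes no theorem about amenability. It rests on one observation: for fixed $h\ge0$ and a positive functional $J$, the map $a\mapsto J(a*h)$ on $C_c$ is a Radon measure, with no continuity assumption on $J$. This supplies all the continuity we need. If $J$ is invariant, the measure is a multiple of Haar measure, which supplies the invariance.

The statement of (B) is also stronger than that in [S]. It shows that functions vanishing at infinity already detect FPC, and so it treats the five classical spaces at once.

Besides elementary properties of integration and weak topologies, we use only the Hahn–Banach, Banach–Alaoglu and Riesz representation theorems, and the following fact [F, §2.2].

> **Uniqueness of Haar measure.** Every positive invariant linear functional on $C_c$ is a nonnegative multiple of $a\mapsto\int a$.

Several ingredients have antecedents.

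* The proof of (A) is a condensed but complete form of Monod's duality argument, which [S] also follows. I claim no new idea there.
* The space $D$ and the formula for $I$ in Lemma 1 are essentially those of [S]. The appeal to Haar uniqueness is borrowed from the classical theory of means; see [G, §2.2].
* The weight in Lemma 2 is in the spirit of Jenkins [J].
* Lemma 3 contains the easy half of the Kesten–Day criterion [K, D]. Monod [M2] uses a Green function in a similar way to exclude stationary conditional means on non-amenable discrete groups.
* Extending a functional and then making it invariant by amenability is the classical strategy for discrete groups [G, §1.3].

## 2. Proof of (A)

We use the standard fact that if the algebraic dual $V^*$ of a vector space $V$ carries the topology of pointwise convergence, then its topological dual is $V$.

**FPC implies I$(\mathrm{RUC})$.** Let $f\ge0$ be a nonzero element of $\mathrm{RUC}$. Put $V=\mathrm{RUC}_f$ and $X=V^*$, and let $C\subseteq X$ be the invariant cone of positive functionals. It is closed in $\mathbb R^V$, hence weakly complete. It is proper because $V$ is spanned by its positive elements. Condition (C2) holds with $d=f$.

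Let $x_0\in C$ be evaluation at $e$. Then $(gx_0)(v)=v(g)$, so the coordinates of the orbit map are precisely the functions $v\in V$. These are bounded, right uniformly continuous and not all zero, which gives (C1).

Thus $C$ contains a nonzero invariant functional $I$. For each $v\in V$ there is $n$ with $|I(v)|\le nI(f)$. Hence $I(f)>0$, and $I/I(f)$ is an integral.

**I$(\mathrm{RUC})$ implies FPC.** Let $X,C,x_0,d$ be as in (C1) and (C2). Replacing $d$ by a sum of its translates that majorizes $|d|$ on $C$, we may assume $d\ge0$ on $C$.

For $\lambda\in X'$ put $\hat\lambda(g)=\lambda(gx_0)$. By (C1) and (C2), $\lambda\mapsto\hat\lambda$ is an equivariant linear map from $X'$ to $\mathrm{RUC}_{\hat d}$. We have $\hat d\ne0$, because some $\lambda$ does not vanish at $x_0$. Choose an integral $I$ on $\mathrm{RUC}_{\hat d}$ and put $z(\lambda)=I(\hat\lambda)$. Then $z$ is a fixed point of $(X')^*$, and $z(d)=1$.

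The cone $C$ is weakly complete, so it is closed in $(X')^*$. If $z\notin C$, Hahn–Banach separation gives $\lambda\in X'$ with $\lambda\ge0$ on $C$ and $z(\lambda)<0$. But then $\hat\lambda\ge0$, so $z(\lambda)=I(\hat\lambda)\ge0$, a contradiction. Hence $z\in C$. $\qquad\blacksquare$

## 3. Proof of (B)

Let $G$ be locally compact. For every $E$ as in (B), we have the immediate implications
$$\mathrm I(L^\infty)\ \Longrightarrow\ \mathrm I(E)\ \Longrightarrow\ \mathrm T(E)\ \Longrightarrow\ \mathrm T(C_0).$$
It suffices to prove
$$\mathrm T(C_0)\ \Longrightarrow\ \mathrm I(L^\infty).\tag{$*$}$$
Indeed, all the properties I$(E)$ and T$(E)$ are then equivalent. One of them is I$(\mathrm{RUC})$, which is equivalent to FPC by (A).

Fix $\varphi\in C_c$ with $\varphi\ge0$ and $\int\varphi=1$.

### 3.1. Invariance from Haar measure

For $a\in C_c$ and $h\in L^\infty$, let
$$(a*h)(x)=\int a(y)\,h(y^{-1}x)\,dy .$$
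Changes of variable give
$$g(a*h)=(ga)*h,\qquad a*(gh)=a^g*h,\qquad \int a^g=\int a,\tag{1}$$
where $a^g(y)=\Delta(g)^{-1}a(yg^{-1})$ and $\Delta$ is the modular function. In particular $a*h\in\mathrm{RUC}$, since it is bounded and $\|g(a*h)-a*h\|_\infty\le\|ga-a\|_1\|h\|_\infty$.

**Lemma 1.** *Let $f\ge0$ be a nonzero element of $L^\infty$. Put*
$$F=\varphi*f,\qquad D=\operatorname{span}\{a*h:\ a\in C_c,\ h\in L^\infty_f\}.$$

1. *$F\ne0$, and $D$ is an invariant subspace of $\mathrm{RUC}_F$.*
2. *If $J$ is a positive invariant linear functional on $D$ with $J(F)=1$, then $I(h)=J(\varphi*h)$ is an integral on $L^\infty_f$.*

*Proof.* By compactness of its support, every $b\in C_c$ satisfies $|b|\le\sum_j k_j\varphi$ for finitely many $k_j\in G$, repetitions allowed. Hence
$$|b*f|\le\sum_j k_jF.\tag{2}$$
If $F=0$, then $\int b(y)f(y^{-1})\,dy=(b*f)(e)=0$ for all $b\in C_c$, which forces $f=0$. So $F\neq0$.

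If $|h|\le\sum_i g_if$, then (1) gives $|a*h|\le b*f$ with $b=\sum_i|a|^{g_i}\in C_c$. Thus $D\subseteq \mathrm{RUC}_F$ by (2), and $D$ is invariant by (1).

For the second assertion, $I$ is clearly linear and positive, and $I(f)=1$. Let $0\le h\in L^\infty_f$. The functional $a\mapsto J(a*h)$ on $C_c$ is positive, and it is invariant by (1). By uniqueness of Haar measure it is a multiple of $a\mapsto\int a$. Taking $a=\varphi$ identifies the constant:
$$J(a*h)=I(h)\int a\qquad(a\in C_c).$$
Therefore
$$I(gh)=J(\varphi^g*h)=I(h)\int\varphi^g=I(h).$$
Since $L^\infty_f$ is spanned by its positive elements, $I$ is invariant. $\qquad\blacksquare$

Lemma 1 alone proves I$(\mathrm{RUC})\Rightarrow$ I$(L^\infty)$, which is the hard implication of [S, Theorem 4]. To prove $(*)$, we must construct $J$ from the translate property.

### 3.2. Two consequences of the translate property

**Lemma 2.** *T$(C_0)$ implies T$(C_b)$.*

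*Proof.* Let $f\ge0$ be a nonzero element of $C_b$, and suppose $\sum t_i\,g_if\ge0$. Let $\Gamma$ be the group generated by the $g_i$, and let $|\gamma|$ denote word length with respect to the $g_i^{\pm1}$. Choose $0\le b\in C_c$ with $bf\ne0$. For $0<q<1$, put
$$w=\sup_{\gamma\in\Gamma}\ q^{|\gamma|}\,\gamma b .$$
The maxima over the finite balls of $\Gamma$ converge uniformly to $w$, so $w\in C_0$. Also $w\ge b$, so $wf$ is a nonzero positive element of $C_0$.

Multiplication by $g_i$ changes word length by at most one, so $qw\le g_iw\le q^{-1}w$. Put $t_i'=t_i/q$ if $t_i\ge0$, and $t_i'=qt_i$ otherwise. In both cases $t_i'\,g_iw\ge t_iw$, and therefore
$$\sum t_i'\,g_i(wf)\ \ge\ w\sum t_i\,g_if\ \ge\ 0 .$$
By T$(C_0)$, we get $\sum t_i'\ge0$. Now let $q\to1$. $\qquad\blacksquare$

**Lemma 3.** *If T$(C_b)$ holds, there is a positive invariant linear functional $m$ on $C_b$ with $m(1)=1$.*

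*Proof.* Let $S\subseteq G$ be a finite set containing $e$, and let $P=|S|^{-1}\sum_{s\in S}s$ be the average of the corresponding translation operators. We claim that $P$ has norm $1$ on $L^2$.

If not, choose $q$ with $\|P\|<q<1$ and put
$$\xi=\sum_{n\ge0}q^{-n}P^n\varphi\in L^2 .$$
Then $\xi\ge\varphi$ and $q\xi-P\xi=q\varphi$. The function $u(x)=\langle\xi,x\varphi\rangle$ is bounded, continuous and nonnegative, and $u(e)>0$. Since $(gu)(x)=\langle g\xi,x\varphi\rangle$, we have
$$(qu-Pu)(x)=q\langle\varphi,x\varphi\rangle\ge0 .$$
But $qu-Pu$ is a combination of translates of $u$ whose coefficients sum to $q-1<0$. This contradicts T$(C_b)$ and proves the claim.

Every unit vector $\eta\in L^2$ satisfies
$$\sum_{s,t\in S}\|s\eta-t\eta\|_2^2=2|S|^2\bigl(1-\|P\eta\|_2^2\bigr).$$
By the claim, the right side can be made arbitrarily small. As $S$ was arbitrary, there is a net of unit vectors $\eta_\alpha$ with $\|g\eta_\alpha-\eta_\alpha\|_2\to0$ for every $g\in G$. The positive functionals $m_\alpha(v)=\int v\,\eta_\alpha^2$ on $C_b$ satisfy $m_\alpha(1)=1$ and, by Cauchy–Schwarz,
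$$|m_\alpha(g^{-1}v)-m_\alpha(v)|\le2\|v\|_\infty\|g\eta_\alpha-\eta_\alpha\|_2 .$$
Take for $m$ any weak-$*$ cluster point of $(m_\alpha)$. $\qquad\blacksquare$

### 3.3. Proof of $(*)$

Assume T$(C_0)$. Lemma 2 gives T$(C_b)$, and Lemma 3 gives the invariant mean $m$. Let $f,F,D$ be as in Lemma 1.

For $v\in D$, put
$$p(v)=\inf\Bigl\{\sum t_i:\ v\le\sum t_i\,g_iF\Bigr\},$$
where the infimum is over finite families $t_i\in\mathbb R$, $g_i\in G$. By Lemma 1, $|v|\le k_1F+\dots+k_nF$ for some $k_j\in G$, so $p(v)\le n$. Moreover, $v\le\sum t_i\,g_iF$ implies $\sum t_i\,g_iF+\sum k_jF\ge0$, so T$(C_b)$ gives $p(v)\ge-n$.

Thus $p$ is real-valued, and it is clearly sublinear. By Hahn–Banach there is a linear functional $\psi\le p$ on $D$. It is positive, because $v\le0$ implies $p(v)\le0$. Since $p(gF)\le1$ and $p(-gF)\le-1$, we also have
$$\psi(gF)=1\qquad(g\in G).$$

For $v\in D$, define a function on $G$ by
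$$\tilde v(x)=\psi(x^{-1}v).$$
The map $v\mapsto\tilde v$ is linear, positive and equivariant, and $\tilde F=1$. We check that it takes values in $C_b$.

* *Boundedness.* If $|v|\le k_1F+\dots+k_nF$, then $|\tilde v|\le n$.
* *Continuity.* By linearity, we may take $v=a*h$ with $a\in C_c$ and $0\le h\in L^\infty_f$. The positive functional $b\mapsto\psi(b*h)$ on $C_c$ is integration against a Radon measure $\nu$. By (1),
$$\tilde v(x)=\int a(xy)\,d\nu(y).$$
This is continuous in $x$, because $a$ is uniformly continuous and has compact support.

Hence $J(v)=m(\tilde v)$ is a positive invariant linear functional on $D$ with $J(F)=1$. By Lemma 1, $h\mapsto J(\varphi*h)$ is an integral on $L^\infty_f$. This proves $(*)$ and completes the proof of the theorem. $\qquad\blacksquare$

**Remark.** One cannot replace $C_0$ by $C_c$ in (B). Haar measure gives I$(C_c)$ for every locally compact group, whereas by Lemma 3, T$(C_b)$ fails for every non-amenable one.
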